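\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bb}{{\bf b}}
\begin{document}

\title{Noise-induced flow over topography beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random stirring of a quasigeostrophic fluid with bottom friction drives a mean
current along isobaths. We give rigorous results on this current for the
spectrally truncated equations. For spatially white forcing it is proportional
to a Fisher information. It then has a definite sign for every topography and
every strength of the nonlinearity, and it survives the limits of vanishing
friction and infinite resolution. For forcing with finite enstrophy input, the
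mean vorticity cancels small-scale topography, again at any strength of the
nonlinearity. For all power-law forcings, the predicted reversal of the current
is proved at weak noise over topography of arbitrary height.
\end{abstract}

\maketitle

Slow, large-scale motions of a rotating fluid layer are nearly horizontal, and
barotropic quasigeostrophic dynamics is the simplest model in which they feel
the shape of the bottom \cite{pedlosky}. Turbulence in this model tends to
produce steady currents that keep shallow water on one definite side. The effect
matters in oceanography because the eddies that drive such currents are often
too small to be resolved in circulation models.

The early explanations dealt with unforced flow. Salmon, Holloway and Hendershott
found the currents in the Gibbs states of the inviscid truncated equations
\cite{salmon}, and Bretherton and Haidvogel in states of minimum enstrophy
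\cite{bretherton}. The relation between the two was clarified in
\cite{carnevale}, and stationary Gibbsian solutions have been constructed without
truncation \cite{grotto}. Simulations show that potential vorticity can also
become homogeneous outside coherent vortices \cite{siegelman}. Forced and damped
flow has been studied with statistical closures \cite{closures}, with scaling
arguments and simulations \cite{brink}, and with variational principles
\cite{gallet}.

\'Alvarez, Hern\'andez-Garc\'\i a and Tintor\'e observed that white noise sustains
the currents even when the only damping is bottom friction, which acts equally on
all scales \cite{aht97}. They then eliminated a shell of short waves, to second
order in the interaction parameter $\lambda$, as they had done for viscous damping
\cite{aht98}. For friction $\epsilon$ and forcing spectrum $Dk^{-y}$ they found a
large-scale force proportional to $\lambda^2D(y+2)\epsilon^{-2}\nabla^4h$, where
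$h$ is the topography \cite{aht99}. The current should therefore reverse at
$y=-2$, where detailed balance holds. This calculation has no error estimate, and
its result diverges as $\epsilon\to0$. We know of no proof that the current
exists, or has the predicted sign, when the nonlinearity is strong. In this Letter
we give such a proof for $y=0$ and any topography, and for $y>2$ and small-scale
topography. We also prove the sign rule for all $y$ at weak noise, without
expanding in the topography. No closure or ergodic hypothesis is used.

We work on a periodic square of side $2\pi$. The spatial average of a product is
written $(A,B)$, with $\|A\|^2=(A,A)=\sum_\bk|A_\bk|^2$, and $\|A\|_r$ is the
$L^r$ norm. The streamfunction $\psi$ gives the velocity
$\bu=(-\partial_2\psi,\partial_1\psi)$, the vorticity $\zeta=\nabla^2\psi$ and the
potential vorticity $q=\zeta+h$. As in \cite{aht99}, only wavenumbers
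$0<k\le k_0$ are kept. If $P$ is the projection on these $N$ modes, the dynamics is
\begin{equation}
\label{eq}
\frac{\partial\zeta}{\partial t}+\lambda P[\psi,q]=-\epsilon\zeta+F ,
\qquad [\psi,q]=\bu\cdot\nabla q .
\end{equation}
We assume $\lambda,\epsilon>0$, $k_0\ge3$ and $h=Ph\ne0$. The forcing is Gaussian,
with zero mean and
\begin{equation}
\la F_\bk(t)F_{\bk'}(t')\ra=2\epsilon\sigma_k^2\,\delta_{\bk+\bk',0}\,\delta(t-t'),
\qquad \sigma_k>0 .
\end{equation}
Power-law forcing means $2\epsilon\sigma_k^2=Dk^{-y}$. We set
$e_k=\sigma_k^2/k^2$, $U^2=\sum_\bk e_k$ and $Z=\sum_\bk\sigma_k^2$.

The interaction term conserves $\|\bu\|^2$, $\|q\|^2$ and phase-space volume.
Since the energy is a Lyapunov function and all modes are forced, there is a
unique stationary distribution, and all its moments are finite
\cite{khasminskii}. From now on $\la\cdot\ra$ is the stationary average, which is
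also the long-time average. The current is measured by
\begin{equation}
\label{J}
J=(\nabla\la\psi\ra,\nabla h)=-(\la\zeta\ra,h).
\end{equation}
This is the mean velocity along isobaths, weighted by the slope. It is positive
when the flow keeps larger values of $h$ to its right.

It\^o's formula for the two invariants gives the balances \cite{aht97}
\begin{equation}
\label{balance}
\la\|\bu\|^2\ra=U^2,\qquad \la\|\zeta\|^2\ra=Z+J .
\end{equation}
The drift of $\|q\|^2$ is at most $\epsilon(-\|q\|^2+\|h\|^2+2Z)$, and its
quadratic variation grows at a rate at most $8\epsilon Z\|q\|^2$. It\^o's formula
for its powers, and likewise for the square of the energy, gives
\begin{equation}
\label{moments}
\la\|q\|^{2n}\ra\le\big(\|h\|^2+(4n-2)Z\big)\la\|q\|^{2n-2}\ra,
\qquad \la\|\bu\|^4\ra\le3U^4 .
\end{equation}

We need two facts about triads. For any real field $f$,
\begin{equation}
\label{triad}
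([\psi,\zeta],f)=\frac12\sum_{\bp,\bp'}c_{\bp\bp'}\zeta_\bp\zeta_{\bp'}f^*_{\bp+\bp'},
\qquad c_{\bp\bp'}=(\bp\times\bp')(p^{-2}-p'^{-2}).
\end{equation}
First, if $\bp+\bp'=\bl$ then $|\bp\times\bp'|\le l\min(p,p')$ and $|p-p'|\le l$.
Hence $|c_{\bp\bp'}|\le2l^2/(pp')$, and
\begin{equation}
\label{HS}
\sum_{\bp+\bp'=\bl}c_{\bp\bp'}^2\le Cl^4
\end{equation}
independently of $k_0$. Second, every retained $\bl$ belongs to an \emph{active}
triad of retained modes, one with $c_{\bp\bp'}\ne0$. By symmetry let
$l_1\ge l_2\ge0$. One can take $\bp=(1,0)$ if $l_2>0$, and $\bp=(1,1)$ if $l_2=0$.
The only exceptions are $\bl=(1,1)$ and $\bl=(2,0)$, for which $\bp=(2,0)$ and
$\bp=(0,1)$ serve.

We also use a theorem of Bogachev and R\"ockner \cite{bogachev}. Suppose that a
probability measure on $\mathbb R^n$ satisfies $\la\nabla^2g+B\cdot\nabla g\ra=0$
for all smooth $g$ of compact support, and that $\la|B|^2\ra<\infty$. Then it has
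a density $\rho$ with $\sqrt\rho\in H^1$, and $\nabla\log\rho$ is the orthogonal
projection of $B$ in $L^2(\rho)$ on the closure of the gradients of such $g$. In
particular
\begin{equation}
\label{BR}
\la|\nabla\log\rho|^2\ra=\la B\cdot\nabla\log\rho\ra\le\la|B|^2\ra .
\end{equation}

Consider first forcings whose spectrum has Kraichnan's equilibrium form
\cite{kraichnan},
\begin{equation}
\label{spectrum}
\sigma_k^{-2}=\alpha+\beta k^{-2},
\end{equation}
with any $\alpha,\beta$ that make it positive on the retained modes. The white
forcing simulated in \cite{aht97} has $\beta=0$ and $\alpha=2\epsilon/D$, and the
case $y=-2$ has $\alpha=0$. Expand $\zeta$ in an orthonormal basis of sines and
cosines $\phi_i$, and put $\xi_i=\zeta_i/\sigma_i$. The generator of (\ref{eq})
becomes
\begin{equation}
\epsilon(\nabla_\xi^2-\xi\cdot\nabla_\xi)+\lambda V\cdot\nabla_\xi,
\qquad V_i=-([\psi,q],\phi_i)/\sigma_i ,
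\end{equation}
with ${\rm div}\,V=0$. Because $[\psi,q]$ is orthogonal to $\psi$ and $q$, and
$[\psi,h]$ is orthogonal to $h$,
\begin{equation}
\label{T}
V\cdot\xi=\alpha([\psi,\zeta],h)\equiv\xi\cdot T\xi ,
\end{equation}
where $T$ is symmetric and traceless. Let $\rho$ be the stationary density and
$\gamma$ the standard Gaussian density, which is stationary for $\lambda=0$.
Their relative Fisher information is
\begin{equation}
I=\la|w|^2\ra,\qquad w=\nabla_\xi\log(\rho/\gamma)=\nabla_\xi\log\rho+\xi .
\end{equation}
The probability current due to friction and noise is $-\epsilon\rho w$, so $I$
measures their departure from detailed balance. Entropy balances of this type
were used for flat-bottom turbulence in \cite{baiesi}.

Apply (\ref{BR}) with $B=-\xi+\lambda V/\epsilon$. An integration by parts gives
$\la|\nabla_\xi\log\rho|^2\ra=-\la{\rm div}B\ra=N$, and therefore
$I=\la|\xi|^2\ra-N$. Now $|\xi|^2=\alpha\|\zeta\|^2+\beta\|\bu\|^2$ and
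$N=\alpha Z+\beta U^2$, so (\ref{balance}) gives $I=\alpha J$. We also have
$\la w\ra=\la\xi\ra$, whence $|\la\xi\ra|^2\le I$. Finally
$\alpha J=\la\xi\ra\cdot\xi^*\le\sqrt I\,|\xi^*|$, with
$\xi_i^*=-\alpha\sigma_ih_i$. Together these say
\begin{equation}
\label{main1}
\sum_\bk\frac{|\la\zeta_\bk\ra|^2}{\sigma_k^2}\;\le\;\alpha J\;=\;I\;\le\;
\alpha^2\sum_\bk\sigma_k^2|h_\bk|^2 .
\end{equation}
If $\alpha=0$ the mean flow vanishes. Conversely, if $I=0$ then $\gamma$ is
stationary, which requires $V\cdot\xi\equiv0$. By (\ref{T}) and the existence of
active triads, this forces $\alpha=0$. Thus $J$ has strictly the sign of $\alpha$,
for all $\lambda$, $\epsilon$ and $h$.

We next bound $J$ from both sides when $\alpha=\sigma^{-2}>0$. Fix a wavevector
$\bl$ with $h_\bl\neq0$. In this argument $c$ and $C$ are positive constants that
depend only on $\bl$ and $\beta/\alpha$. The ratios $\sigma_k/\sigma$ lie between
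two such constants. The Gaussian logarithmic Sobolev and transport inequalities
\cite{gross} state that the squared Wasserstein distance from $\rho$ to $\gamma$
is at most twice the relative entropy, which in turn is at most $I$. We can
therefore write
\begin{equation}
\label{coupling}
\xi=\xi^0+d,\qquad \xi^0\sim\gamma,\qquad \la|d|^2\ra\le I .
\end{equation}

An active triad $\bp+\bp'=\bl$ provides two real coordinates, say $\xi_1$ and
$\xi_2$, with $|T_{12}|\ge c|h_\bl|$. Take $g=\sin\xi_1\sin\xi_2$. Stationarity
and $|\nabla g|\le1$ give
\begin{equation}
\label{step1}
\lambda|\la V\cdot\nabla g\ra|=\epsilon|\la w\cdot\nabla g\ra|\le\epsilon\sqrt I .
\end{equation}
Under $\gamma$, on the other hand, integration by parts and parity give
\begin{equation}
\label{step2}
\la V\cdot\nabla g\ra_\gamma=\la g\,\xi\cdot T\xi\ra_\gamma=2T_{12}/{\rm e} .
\end{equation}
To compare the two averages, write $V_i=\xi\cdot T_i\xi+t_i\cdot\xi$ for $i=1,2$.
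The matrix $T_i$ is traceless, and by (\ref{HS}) its Hilbert--Schmidt norm is at
most $C\sigma$. From $([\psi,h],\phi_i)=-(h,\bu\cdot\nabla\phi_i)$ we get
$|t_i|\le C\|h\|$. Hence $V_i$ and $\nabla V_i$ have $L^2(\gamma)$ norms at most
$CS$, with $S=\sigma+\|h\|$. Use
$V_i(\xi)-V_i(\xi^0)=d\cdot\nabla V_i(\xi^0)+d\cdot T_id$ and
$|\nabla g(\xi)-\nabla g(\xi^0)|\le2|d|$. The Schwarz inequality and
(\ref{coupling}) then show that the two averages of $V\cdot\nabla g$ differ by at
most $CS(\sqrt I+I)$. With (\ref{step1}) and (\ref{step2}),
\begin{equation}
c\lambda|h_\bl|\le\epsilon\sqrt I+C\lambda S(\sqrt I+I).
\end{equation}
If $I\le1$ this gives $I\ge c\lambda^2|h_\bl|^2/(\epsilon^2+\lambda^2S^2)$. If
$I>1$ the same bound holds with $c\le1$, since $|h_\bl|\le S$.

For the opposite bound, stationarity of $|\xi|^2$ and ${\rm tr}\,T=0$ give
$\epsilon I=\lambda\la\xi\cdot T\xi\ra=\lambda\la w\cdot T\xi\ra$. By
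(\ref{coupling}), $\epsilon\sqrt I\le\lambda\|T\|_{\rm HS}(1+\sqrt I)$. Here
$\|T\|_{\rm HS}\le C\|\nabla^2h\|$ by (\ref{HS}), and $\sqrt I\le C\|h\|/\sigma$ by
(\ref{main1}). Since $J=\sigma^2I$, we obtain
\begin{equation}
\label{main2}
c\,\frac{\lambda^2\sigma^2|h_\bl|^2}{\epsilon^2+\lambda^2(\sigma+\|h\|)^2}
\;\le\;J\;\le\;
C\min\left\{\|h\|^2,\ \frac{\lambda^2(\sigma+\|h\|)^2}{\epsilon^2}\|\nabla^2h\|^2\right\}.
\end{equation}
The constants do not depend on $k_0$, $\lambda$, $\epsilon$ or $\sigma$.

We now drop (\ref{spectrum}) and allow any spectrum. The aim is to show that
random sweeping by the large eddies removes the small scales from $\la q\ra$. The
method adapts the idea of velocity averaging from kinetic theory \cite{golse},
with the random local velocity as the kinetic variable. In this argument $C$
depends only on $\lambda/\epsilon$, on upper bounds for $Z$ and $\|h\|$, and on a
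positive lower bound for $\sigma_k$ at $k=1$. By (\ref{moments}), each moment of
$Y=1+\|q\|+\|\zeta\|$ is bounded by such a constant.

Let $\varphi$ be a real field with $\|\varphi\|_\infty\le1$, whose wavenumbers
satisfy $\Lambda/2\le k\le2\Lambda$ and $k\le k_0/2$, where $1\le\Lambda\le k_0$.
Introduce parameters $0<\delta\le1\le M$, put $L=\sqrt{\log2M}$, and let
$\bv=P_M\bu$ be the part of the velocity with $k\le M$. The Schwarz inequality in
Fourier space gives
\begin{equation}
\label{vbounds}
\|\bu-\bv\|\le Y/M,\qquad \|\bv\|_\infty\le CLY,\qquad
\|\partial^n\bv\|_\infty\le CM^nY\quad(1\le n\le4).
\end{equation}
At each point, $\bv(\bx)$ is an It\^o process. By the symmetry of the lattice its
noise has covariance $2\epsilon\tau$ times the identity, with
$\tau=\frac12\sum_{k\le M}e_k$, and is uncorrelated with the noise of $q(\bx)$.
Note that $1/C\le\tau\le C$. Since $[\psi,q]=\nabla\cdot(\bu q)$, the drift $\bb$
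of $\bv$ obeys $\|\bb\|\le\epsilon\|\bv\|+\lambda\|P_M(\bu q)\|$. Splitting
$\bu=\bv+(\bu-\bv)$ and using $\|P_Mf\|\le CM\|f\|_1$, we find
\begin{equation}
\label{b}
\|\bb\|\le C\epsilon LY^2 .
\end{equation}

For a constant vector $\bv$ define
\begin{equation}
\Psi(\bx,\bv)=\int_0^\infty {\rm e}^{-\delta t}\varphi(\bx-t\bv/\Lambda)\,dt,
\qquad\mbox{so that}\qquad \bv\cdot\nabla_\bx\Psi=\Lambda(\varphi-\delta\Psi).
\end{equation}
Then $|\delta\Psi|\le1$, and Bernstein's inequality for $\varphi$ gives
\begin{equation}
\label{Psibounds}
|\nabla_\bx\Psi|\le C\Lambda/\delta,\qquad
|\partial_\bv^n\Psi|\le C\delta^{-n-1}\quad(n\le4).
\end{equation}
Set $\Phi(\bx)=\Psi(\bx,\bv(\bx))$. It\^o's formula for the observable $(q,\Phi)$,
with the advection term integrated by parts, gives in the stationary state
\begin{align}
\label{ito}
(\la q\ra,\varphi)={}&\la(q,\delta\Phi)\ra
-\frac1\Lambda\la(q,(\bu-\bv)\cdot\nabla_\bx\Psi)\ra\nonumber\\
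&-\frac1{\lambda\Lambda}\Big\la\big(q,(\bb+\lambda\bu\cdot\nabla\bv)\cdot\nabla_\bv\Psi
+\epsilon\tau\nabla_\bv^2\Psi\big)-\epsilon(\zeta,\Phi)\Big\ra\nonumber\\
&+\frac1\Lambda\la(q,\bu\cdot\nabla(1-P)\Phi)\ra .
\end{align}
By (\ref{vbounds})--(\ref{Psibounds}), the second term on the right is at most
$C/(M\delta)$ in modulus, and the third is at most
$C(M\delta^{-2}+\delta^{-3})/\Lambda$.

The first term is small because $\bv(\bx)$ is seldom almost perpendicular to a
given wavevector. (Stationarity was used to exclude concentration of fluid
observables in \cite{kuksin}.) The distribution $\rho_\bx$ of $\bv(\bx)$ on
$\mathbb R^2$ satisfies the hypothesis of (\ref{BR}), with $B$ the conditional
mean of $\bb(\bx)/\epsilon\tau$ given $\bv(\bx)$. The Sobolev and Schwarz
inequalities then give
\begin{equation}
\|\rho_\bx\|_{L^2(\mathbb R^2)}\le\|\nabla\rho_\bx\|_{L^1(\mathbb R^2)}
\le\la|\bb(\bx)|^2\ra^{1/2}/\epsilon\tau .
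\end{equation}
By Parseval's identity, for any $r>0$,
\begin{equation}
\int_{|\bv|\le r}\|\delta\Psi(\cdot,\bv)\|^2d\bv
=\sum_\bk|\varphi_\bk|^2\int_{|\bv|\le r}
\frac{\delta^2\,d\bv}{\delta^2+(\bk\cdot\bv/\Lambda)^2}\le Cr\delta .
\end{equation}
In $\la|\delta\Phi(\bx)|^2\ra$ we bound the contribution of $|\bv(\bx)|\le r$ by
the Schwarz inequality, using $|\delta\Psi|^4\le|\delta\Psi|^2$, and the rest by
Chebyshev's inequality. Averaging over $\bx$ and using (\ref{b}) gives
$\la\|\delta\Phi\|^2\ra\le CL(r\delta)^{1/2}+Cr^{-2}$. With $r=\delta^{-1/5}$, the
first term of (\ref{ito}) is at most $CL^{1/2}\delta^{1/5}$ in modulus.

The last term of (\ref{ito}) comes from the truncation. Expand
$\Psi(\bx,\bv(\bx'))=\sum_\bj\Theta_\bj(\bx){\rm e}^{i\bj\cdot\bx'}$. Each
$\Theta_\bj$ contains only wavenumbers up to $k_0/2$. At $\bx'=\bx$, the terms
with $j\le k_0/2$ are therefore annihilated by $\nabla(1-P)$, and the others
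contain wavenumbers up to $2j$. Hence
\begin{equation}
\|\nabla^2(1-P)\Phi\|\le\sum_{j>k_0/2}4j^2\|\Theta_\bj\|
\le\frac C{k_0}\sup|\nabla_{\bx'}^4\Psi(\bx,\bv(\bx'))|
\le\frac{CM^4Y^4}{\Lambda\delta^5},
\end{equation}
by the Schwarz inequality, the chain rule, (\ref{vbounds}) and (\ref{Psibounds}).
The H\"older and Sobolev inequalities give
$|(q,\bu\cdot\nabla f)|\le\|q\|\|\bu\|_4\|\nabla f\|_4\le CY^2\|\nabla^2f\|$.
Collecting the four terms,
\begin{equation}
|(\la q\ra,\varphi)|\le C\left(L^{1/2}\delta^{1/5}+\frac1{M\delta}
+\frac{M\delta^{-2}+\delta^{-3}}{\Lambda}+\frac{M^4}{\Lambda^2\delta^5}\right).
\end{equation}
For $\delta=\Lambda^{-1/5}$ and $M=\Lambda^{6/25}$ the right-hand side is at most
$C\Lambda^{-1/26}$.

Any field $\varphi$ with wavenumbers in $\kappa\le k\le k_0/2$, where
$\kappa\geq1$, is a sum of smooth dyadic (Littlewood--Paley) pieces of the kind
just treated, each bounded by $C\|\varphi\|_\infty$. Summing over them,
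\begin{equation}
\label{main3}
|(\la\zeta\ra+h,\varphi)|\le C\kappa^{-1/26}\|\varphi\|_\infty .
\end{equation}
If the topography itself lies in this range of wavenumbers, we may take
$\varphi=h$ and obtain
\begin{equation}
\label{main4}
\big|J-\|h\|^2\big|\le C\kappa^{-1/26}\|h\|_\infty .
\end{equation}
The constant is independent of $k_0$ whenever $Z$ stays bounded. This covers all
power laws with $y>2$.

It remains to treat a general power law with $y\ne-2$. In this last argument $c$
and $C$ depend only on $y$ and $k_0$. In the variables $z_i=\zeta_i/k_i$ the drift
of (\ref{eq}) is $-\epsilon z+\lambda Az+\lambda n(z)$, with $n$ quadratic. The
antisymmetric matrix $A$ generates topographic waves. In the Fourier basis
$A_{\bk\bp}=(\bk\times\bp)h_{\bk-\bp}/(kp)$. Put $K={\rm diag}(k^2)$,
$E={\rm diag}(e_k)$, $O_t={\rm e}^{\lambda At}$ and
\begin{equation}
\bar K=2\epsilon\int_0^\infty {\rm e}^{-2\epsilon t}O_t^TKO_t\,dt,\qquad
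\Pi_{\bk\bp}=2\epsilon\int_0^\infty {\rm e}^{-2\epsilon t}|(O_t)_{\bk\bp}|^2dt .
\end{equation}
Then $\lambda(A^T\bar K+\bar KA)=2\epsilon(\bar K-K)$, and
$\|\bar K-K\|\le C\eta$ with $\eta=\min(1,\lambda\|h\|/\epsilon)$. It\^o's formula
for $z\cdot\bar Kz$, with (\ref{balance}) and $z\cdot Kn=0$, gives
\begin{equation}
\label{split}
J=J_0+\frac\lambda\epsilon\la f\ra,\qquad J_0={\rm tr}\,[(\bar K-K)E],\qquad
f=z\cdot(\bar K-K)n(z).
\end{equation}
Write $e_k=e(k^2)$, with $e(s)=(D/2\epsilon)s^{-(y+2)/2}$. Every row and column of
$\Pi$ sums to one, so $\sum\Pi_{\bk\bp}\int_{p^2}^{k^2}e(s)\,ds=0$. Therefore
\begin{equation}
\label{J0}
J_0=\sum_{\bk,\bp}\Pi_{\bk\bp}\int_{p^2}^{k^2}\big[e(p^2)-e(s)\big]ds .
\end{equation}
Each integral with $k\ne p$ has the sign of $y+2$, whether $k>p$ or $k<p$. This is
the rearrangement argument behind the passivity of thermal states
\cite{passivity}, with enstrophy in the role of energy.

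For a quantitative bound, note that each integral has modulus at least
$cU^2(k^2-p^2)^2$. Thus
$|J_0|\ge cU^2\,2\epsilon\int_0^\infty{\rm e}^{-2\epsilon t}a(t)^2dt$, where
$a(t)=\|O_t^TKO_t-K\|_{\rm HS}$. The triangle inequality gives
$a(s)\le a(t)+a(t+s)$, and so $|J_0|\ge cU^2a(s)^2$ for any $s\le1/\epsilon$. The
existence of active triads implies $\|KA-AK\|_{\rm HS}\ge c\|h\|$, and hence
$a(s)\ge c\lambda s\|h\|-C(\lambda s\|h\|)^2$. Taking $s$ to be a small multiple
of $\min(1/\epsilon,1/\lambda\|h\|)$ gives $|J_0|\ge cU^2\eta^2$.

To estimate the remainder in (\ref{split}), let
${\cal D}=(-\epsilon z+\lambda Az)\cdot\nabla$. On homogeneous polynomials of
degree $m\geq1$ it has the inverse
${\cal D}^{-1}g=-\int_0^\infty{\rm e}^{-m\epsilon t}g(O_tz)\,dt$. In the supremum
norm on the unit sphere, this inverse is bounded by $1/m\epsilon$, whatever the
size of $h$. Put $g_3={\cal D}^{-1}f$ and
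$g_1=-{\cal D}^{-1}\epsilon\sum_ie_i\partial_i^2g_3$. The generator of (\ref{eq})
maps $g_3+g_1$ to $f+\lambda n\cdot\nabla(g_3+g_1)$, whose average must vanish. By
(\ref{moments}), $|\la f\ra|\le C\eta\lambda U^4/\epsilon$. We have shown that
\begin{equation}
\label{main5}
{\rm sign}(y+2)\,J_0\ge cU^2\eta^2,\qquad
|J-J_0|\le CU^2\eta\,(\lambda U/\epsilon)^2 .
\end{equation}
In particular ${\rm sign}\,J={\rm sign}(y+2)$ whenever
$(\lambda U/\epsilon)^2<c\eta/C$.

Relations (\ref{main1}), (\ref{main2}), (\ref{main3}), (\ref{main4}) and
(\ref{main5}) are our results. The last of them holds for topography of any
height, and its threshold on the noise is independent of $h$ once
$\lambda\|h\|\ge\epsilon$. It also contains the perturbative regime. As
$\lambda\to0$,
\begin{equation}
J=\frac{\lambda^2}{4\epsilon^2}\sum_{\bk,\bp}
\frac{(\bk\times\bp)^2}{k^2p^2}\,(k^2-p^2)(e_p-e_k)\,|h_{\bk-\bp}|^2+O(\lambda^3),
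\end{equation}
a triad sum of the kind familiar from closure theory \cite{closures}. For
$\bl=\bk-\bp$ much shorter than $\bp$, the summand reduces to
$2(y+2)(\bp\times\bl)^2(\bp\cdot\bl)^2p^{-6}e_p|h_\bl|^2$. This has the dependence
on $\lambda$, $D$, $\epsilon$, $y+2$ and $l^4$ that follows from balancing the
force of \cite{aht99} against friction.

The other relations describe what happens where that expansion fails. For white
forcing, (\ref{main1}) reads $\|\la\zeta\ra\|^2\le J\le\|h\|^2$. For a fixed
topography and $\sigma\ge\|h\|$, (\ref{main2}) places $J$ between two constant
multiples of
\begin{equation}
\frac{R^2}{1+R^2},\qquad R^2=\frac{\lambda^2\sigma^2}{\epsilon^2}
=\frac{\lambda^2D}{2\epsilon^3},
\end{equation}
uniformly in the cut-off. The perturbative growth thus stops at $R\sim1$. As
$\epsilon\to0$ the current neither diverges nor disappears. For all the spectra
(\ref{spectrum}), the upper bound in (\ref{main1}) is the value of $\alpha J$ in
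the Gibbs state of \cite{salmon} with the same $\alpha$ and $\beta$, so the
equilibrium current is a ceiling for the rectified one. The identity $\alpha J=I$
makes exact the link with detailed balance proposed in \cite{aht98,aht99}: for
these spectra, a current flows if and only if $I\neq0$.

Over small-scale topography, (\ref{main4}) gives the limiting value of the
current. For example, if $h(\bx)=h_0(n\bx)$ with $h_0$ a fixed trigonometric
polynomial, and $y>2$, then $J\to\|h_0\|^2$ as $n\to\infty$. The convergence is
uniform over cut-offs at least twice the largest topographic wavenumber, and the
limit does not depend on $\lambda$, $\epsilon$ or $D$. The cancellation of $h$ by
the mean vorticity is a form of potential vorticity homogenization \cite{rhines}.
It appears in simulations of unforced flow \cite{siegelman} and in the asymptotic
theory of fast currents over a rough bottom \cite{radko}. Here it is derived for
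the stationary state of the full nonlinear model (\ref{eq}).

In conclusion, noise rectification over topography is not restricted to weak
coupling. It has been proved at every coupling for white and equilibrium-type
forcing over any bottom, and for forcing with finite enstrophy input over
sufficiently fine topography. The reversal at $y=-2$ has been proved at weak noise
for any height of the bottom. These results concern the averaged current
(\ref{J}), and do not assert that mean streamlines coincide with isobaths. The
exponent $1/26$ has not been optimized, and the constant in (\ref{main3}) is not
claimed to be uniform as $\epsilon\to0$. Whether the sign rule holds for all $y$,
all topographies and all couplings at once remains open.

\begin{thebibliography}{99}

\bibitem{pedlosky} J. Pedlosky, Geophysical Fluid Dynamics (Springer, New York,
1987).

\bibitem{salmon} R. Salmon, G. Holloway, M.C. Hendershott, J. Fluid Mech. 75
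(1976) 691.

\bibitem{bretherton} F.P. Bretherton, D.B. Haidvogel, J. Fluid Mech. 78 (1976)
129.

\bibitem{carnevale} G.F. Carnevale, J.S. Frederiksen, J. Fluid Mech. 175 (1987)
157.

\bibitem{grotto} F. Grotto, U. Pappalettera, Equilibrium statistical mechanics of
barotropic quasi-geostrophic equations, {\tt arXiv:2002.02853}.

\bibitem{siegelman} L. Siegelman, W.R. Young, Proc. Natl. Acad. Sci. USA 120
(2023) e2308018120.

\bibitem{closures} J.R. Herring, J. Atmos. Sci. 34 (1977) 1731; G. Holloway,
J. Phys. Oceanogr. 8 (1978) 414; G. Holloway, J. Fluid Mech. 184 (1987) 463;
J.S. Frederiksen, J. Atmos. Sci. 56 (1999) 1481.

\bibitem{brink} K.H. Brink, J. Mar. Res. 68 (2010) 337.

\bibitem{gallet} B. Gallet, Two-dimensional turbulence above topography:
condensation transition and selection of minimum enstrophy solutions,
{\tt arXiv:2404.06475}.

\bibitem{aht97} A. \'Alvarez, E. Hern\'andez-Garc\'\i a, J. Tintor\'e, Physica A
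247 (1997) 312. {\tt chao-dyn/9701009}

\bibitem{aht98} A. \'Alvarez, E. Hern\'andez-Garc\'\i a, J. Tintor\'e, Phys. Rev.
E 58 (1998) 7279. {\tt chao-dyn/9802003}

\bibitem{aht99} A. \'Alvarez, E. Hern\'andez-Garc\'\i a, J. Tintor\'e,
Noise-induced flow in quasigeostrophic turbulence with bottom friction (1999).
{\tt chao-dyn/9905022}

\bibitem{khasminskii} R. Khasminskii, Stochastic Stability of Differential
Equations, 2nd ed. (Springer, Berlin, 2012), Chaps. 3 and 4.

\bibitem{bogachev} V.I. Bogachev, M. R\"ockner, J. Funct. Anal. 133 (1995) 168;
V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov,
Fokker--Planck--Kolmogorov Equations (AMS, Providence, 2015), Sec. 3.1.

\bibitem{kraichnan} R.H. Kraichnan, Phys. Fluids 10 (1967) 1417.

\bibitem{baiesi} M. Baiesi, C. Maes, Phys. Rev. E 72 (2005) 056314.
{\tt cond-mat/0505643}

\bibitem{gross} L. Gross, Amer. J. Math. 97 (1975) 1061; M. Talagrand, Geom.
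Funct. Anal. 6 (1996) 587.

\bibitem{golse} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, J. Funct. Anal. 76
(1988) 110.

\bibitem{kuksin} S.B. Kuksin, Commun. Math. Phys. 284 (2008) 407.

\bibitem{passivity} W. Pusz, S.L. Woronowicz, Commun. Math. Phys. 58 (1978) 273;
A. Lenard, J. Stat. Phys. 19 (1978) 575.

\bibitem{rhines} P.B. Rhines, W.R. Young, J. Fluid Mech. 122 (1982) 347.

\bibitem{radko} T. Radko, J. Fluid Mech. 961 (2023) A24.

\end{thebibliography}
\end{document}
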